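\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\K}{\mathcal K}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf\Large The Kato Square Root Problem for Matrix Muckenhoupt Weights
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 42B37; Secondary 47A60, 35J70, 46E35.
\endgraf\emph{Key words and phrases}. matrix weight, Kato square root problem, degenerate elliptic operator, Neumann boundary condition.}}
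\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
For $n\ge3$ and $\varepsilon>0$, we construct an $n\times n$ matrix weight $W$ on $\R^n$ with $[W^2]_{\mathscr A_2}\le1+\varepsilon$ and a scalar function $a$ with $|a-1|\le\varepsilon$ for which the Kato estimate
\[
\Big\|\sqrt{-\dv(aW^2\nabla)}\,f\Big\|_{L^2}\lesssim\|W\nabla f\|_{L^2}+\|f\|_{L^2}
\]
is false. Thus the square root theorem for scalar $A_2$ weights does not extend to matrix weights. The method also disproves the square root property for a constant coefficient Neumann problem on a bounded connected open set, and on a complete Riemannian manifold. In contrast, when the weight acts on the components of a vector-valued function, as it does in the matrix-weighted Sobolev inequality, we prove
\[
\big\|W\sqrt L\,\vec f\big\|_{L^2}\sim\big\|WD\vec f\big\|_{L^2}
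\]
for all $W^2\in\mathscr A_2$ and all elliptic systems $L$ with this degeneracy. The counterexamples use Gaussian conditional expectations to embed any pair of real positive matrices, approximately, into a pair of graph Laplacians.}
\end{minipage}
\end{center}

\section{Introduction}

Weighted inequalities for singular and fractional integrals are the basic tools for elliptic operators whose ellipticity degenerates. We start with the scalar theory. A weight $w$ on $\R^n$ belongs to $A_2$ if $\sup_Q\fint_Qw\fint_Qw^{-1}<\infty$, where $Q$ runs over the cubes with edges parallel to the axes. Hunt et al.\ \cite{hmw} identified this class through the Hilbert transform, and Muckenhoupt and Wheeden \cite{mw} found its counterpart for fractional integrals. Fabes et al.\ \cite{fks} then based a regularity theory for degenerate equations on weighted Sobolev inequalities.

The \emph{square root problem}, which originates with Kato \cite{k61} and Lions \cite{l62}, asks whether the domain of the square root of an elliptic operator is its energy space. For uniformly elliptic operators on $\R^n$ it was solved by Auscher et al.\ \cite{ahlmt}; see \cite{ahmt} for systems. Cruz-Uribe and Rios \cite{cr} obtained the weighted version: if $w\in A_2$, $B$ is bounded and uniformly accretive, and $L:=-w^{-1}\dv(wB\nabla)$, then
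\begin{equation}\label{eq:CR}
\big\|\sqrt Lf\big\|_{L^2(w)}\sim\|\nabla f\|_{L^2(w)}.
\end{equation}
Auscher et al.\ \cite{arr} extended this to systems with a scalar weight.

A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$ whose values are, almost everywhere, positive definite $d\times d$ matrices. For $1<p\le q<\infty$, one writes $W\in\mathscr A_{p,q}$ if
\[
[W]_{\mathscr A_{p,q}}:=\sup_Q\fint_Q\Big[\fint_Q\|W(x)W^{-1}(y)\|^{p'}\,dy\Big]^{\frac q{p'}}dx<\infty .
\]
In particular, $[W]_{\mathscr A_{2,2}}=:[W^2]_{\mathscr A_2}$ is finite exactly when $W^2$ satisfies the matrix $\mathscr A_2$ condition of Treil and Volberg \cite{tv}. Much of the subject is concerned with which scalar theorems survive the passage to matrices. Calder\'on--Zygmund operators remain bounded \cite{tv,g03,nptv}, although Domelevo et al.\ \cite{dptv} showed that the optimal exponent of the weight constant increases. Isralowitz and Moen \cite{im} proved matrix-weighted bounds for fractional integrals, together with Poincar\'e and Sobolev inequalities, and applied them to degenerate elliptic systems. Recently, Yang et al.\ \cite{yyz} proved that fractional integrals and the Sobolev inequality keep even their scalar exponents. Their Theorem 1.2 states that
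\begin{equation}\label{eq:YYZ}
\big\|W\vec f\big\|_{L^q}\lesssim[W]_{\mathscr A_{p,q}}^{\frac{n-1}n}\big\|WD\vec f\big\|_{L^p}
\end{equation}
for $p\in[1,n)$, $q:=\frac{np}{n-p}$, and $\vec f\in C_{\rm c}^\infty(\R^n,\C^d)$, where $D\vec f$ is the Jacobian matrix.

With these inequalities available, it is natural to ask whether \eqref{eq:CR} holds for matrix weights. The question has two forms, because a matrix can act on the directions of differentiation or on the components of the function. We show that the two forms have opposite answers.

In the first form, $d=n$, $W\in\mathscr A_{2,2}$, and the energy of a scalar function $f$ is $\|W\nabla f\|_{L^2}^2$. The function itself is measured in $L^2(w)$, where $w\equiv1$ or, following Cruz-Uribe et al.\ \cite{cmr}, $w=\|W\|^2$. Both are $A_2$ weights. For a bounded complex function $a$ with $\inf\re a>0$, let $L=-w^{-1}\dv(aW^2\nabla)$ be the operator in $L^2(w)$ associated with the form
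\begin{equation}\label{eq:form1}
\int_{\R^n}a\,(W\nabla f,W\nabla g)\,dx\quad\text{on}\quad V:=\big\{f\in L^2(w)\cap W^{1,1}_{\rm loc}:\ W\nabla f\in L^2\big\}.
\end{equation}
Brocchi and Ros\'en \cite{br} proved square root estimates for operators of this type under a geometric hypothesis on a Riemannian metric built from the weights. To the best of our knowledge, it was not known whether the Muckenhoupt condition alone suffices. Our first main result says that it does not, even for weight constants and coefficients arbitrarily close to $1$.

\begin{theorem}\label{thm:weight}
Let $n\ge3$, $\varepsilon>0$, and $z\in\C\setminus\R$ with $\re z>0$. There exist a measurable function $a:\R^n\to\{1,z\}$ and a bounded real $n\times n$ matrix weight $W$, continuous away from the origin and equal to the identity outside the unit ball, with the following properties.
\begin{itemize}
\item[\rm(i)] $[W]_{\mathscr A_{2,2}}\le1+\varepsilon$, and $W\in\mathscr A_{p,q}$ whenever $1<p\le q<\infty$.
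\item[\rm(ii)] Both for $w\equiv1$ and for $w=\|W\|^2$, the operator $L=-w^{-1}\dv(aW^2\nabla)$ satisfies
\[
\sup_{f\in\dom(L)\setminus\{0\}}\frac{\|\sqrt Lf\|_{L^2(w)}}{\|W\nabla f\|_{L^2}+\|f\|_{L^2(w)}}=\infty,
\]
and neither of the spaces $V$ and $\dom(\sqrt L)$ contains the other.
\end{itemize}
\end{theorem}

The same obstruction appears in the unweighted problem on open sets; see \cite{m90} for its formulation and early history. McIntosh \cite{m72} showed that the square root property can fail for abstract forms, but his example is not a differential operator. For differential operators, the property was proved on Lipschitz domains by Auscher and Tchamitchian \cite{at} and on locally uniform domains by Bechtel et al.\ \cite{beh}. For manifolds, see Axelsson et al.\ \cite{akm} and Bandara and McIntosh \cite{bm}. All these results make geometric assumptions, and we know of no earlier example showing that some assumption is needed. Our second main result provides one.

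\begin{theorem}\label{thm:domain}
Let $n\ge3$ and $z\in\C\setminus\R$ with $\re z>0$.
\begin{itemize}
\item[\rm(i)] There is a bounded connected open set $\Omega\subset\R^n$ such that, for the operator $L$ in $L^2(\Omega)$ associated with the form
\[
\int_\Omega\Big(z\,\partial_1f\,\overline{\partial_1g}+\sum_{j=2}^n\partial_jf\,\overline{\partial_jg}\Big)dx\quad\text{on }H^1(\Omega),
\]
neither of the spaces $H^1(\Omega)$ and $\dom(\sqrt L)$ contains the other.
\item[\rm(ii)] There are a smooth complete Riemannian metric $\mathbf g$ on $\R^n$ and a measurable function $a:\R^n\to\{1,z\}$ such that the same conclusion holds for $L=-\dv_{\mathbf g}(a\nabla_{\mathbf g})$ and $H^1(\R^n,\mathbf g)$.
\end{itemize}
\end{theorem}

Both proofs start from a finite-dimensional version of McIntosh's example. We embed it into a finite network with complex conductances by means of Gaussian conditional expectations. Gaussian spaces were used to transfer Hilbert space phenomena by Maas and van Neerven \cite{mvn}, for square roots of Ornstein--Uhlenbeck operators, and by Komisarski \cite{kom}, for products of conditional expectations. We then realize the network by rooms joined by thin passages, a classical device (see \cite{cdv,ces}). For Theorem \ref{thm:weight}, the rooms are placed on a hypersurface, and a matrix weight of very small mean oscillation decouples this hypersurface from its translates.

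We turn to the second form of the question, whose energy is the one in \eqref{eq:YYZ}. Let $W\in\mathscr A_{2,2}$ be of any size $d$. Let $H_W$ be the Hilbert space of $\C^d$-valued functions with norm $\|W\vec f\|_{L^2}$, and let
\[
V_W:=\big\{\vec f\in H_W\cap W^{1,1}_{\rm loc}:\ WD\vec f\in L^2\big\}.
\]
Let $B$ be a measurable function with values in the linear maps on $\C^{d\times n}$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:ell}
\|B(x)\|\le\Lambda\quad\text{and}\quad\re(B(x)\xi,\xi)\ge\Lambda^{-1}|\xi|^2\qquad(x\in\R^n,\ \xi\in\C^{d\times n}).
\end{equation}

\begin{theorem}\label{thm:system}
Let $n,d\in\mathbb N$, let $W\in\mathscr A_{2,2}$, and let $B$ satisfy \eqref{eq:ell}. Let $L$ be the operator in $H_W$ associated with the form $\int_{\R^n}(BWD\vec f,WD\vec g)\,dx$ on $V_W$. Then $\dom(\sqrt L)=V_W$ and, for every $\vec f\in V_W$,
\[
\big\|W\sqrt L\,\vec f\big\|_{L^2}\sim\big\|WD\vec f\big\|_{L^2},
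\]
with constants depending only on $n$, $d$, $\Lambda$, and $[W]_{\mathscr A_{2,2}}$.
\end{theorem}

If $n\ge3$, $q:=\frac{2n}{n-2}$, and $W\in\mathscr A_{2,q}$, then Theorem \ref{thm:system} and \eqref{eq:YYZ} give $\|W\vec f\|_{L^q}\lesssim\|W\sqrt L\vec f\|_{L^2}$ for $\vec f\in C_{\rm c}^\infty$. This is the fractional integral bound of order one for $L$. The proof of Theorem \ref{thm:system} follows the $T(b)$ scheme of \cite{ahlmt}. We run it inside stopping regions on which the reducing operators of $W$ are comparable; related double stopping arguments appear in \cite{arr,ros}.

Section \ref{sec:neg} contains the counterexamples, and Section \ref{sec:pos} contains the proof of Theorem \ref{thm:system}. The two sections can be read independently.

We use the following conventions. For vectors and matrices, $(\cdot,\cdot)$ and $|\cdot|$ are the Euclidean inner product and norm, while $\|\cdot\|$ applied to a matrix is its operator norm. The standard basis of $\R^n$ is $\mathbf e_1,\dots,\mathbf e_n$, and $x=(x',x_n)$. We write $f_Q:=\fint_Qf$, and $\ell(Q)$ is the edge length of a cube $Q$. The relations $\lesssim$ and $\sim$ hold up to positive multiplicative constants.

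A \emph{form} is a densely defined closed sesquilinear form $\fa$ in a Hilbert space such that $|\operatorname{Im}\fa(f,f)|\le C\re\fa(f,f)$ for some $C>0$. Its domain $V$ is normed by $\|f\|_V^2:=\|f\|^2+\re\fa(f,f)$. The associated operator $L$ is maximal accretive, and we use the following standard facts (see \cite[Chapters V and VI]{kbook} and \cite{haase}). The space $\dom(L)$ is dense in $V$ and is a core for $\sqrt L$. One has $(\sqrt L)^*=\sqrt{L^*}$. The operators $\sqrt L$ and $\sqrt{I+L}$ have the same domain and equivalent graph norms. Finally,
\begin{equation}\label{eq:bal}
\sqrt Lf=\frac1\pi\int_0^\infty(t+L)^{-1}Lf\,\frac{dt}{\sqrt t}\qquad(f\in\dom(L)).
\end{equation}

\section{Proofs of Theorems \ref{thm:weight} and \ref{thm:domain}}\label{sec:neg}

Subsection \ref{sec:stab} shows that a large square root constant passes from a matrix to any operator that approximately contains it. Subsection \ref{sec:net} produces networks with large constants. These networks are built into open sets in Subsection \ref{sec:rooms} and into matrix weights in Subsection \ref{sec:weights}. The number $z$ is fixed throughout.

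\subsection{Stability of the Square Root Constant}\label{sec:stab}

For the operator $L$ of a form, let $\K(L)$ be the least $K\in[0,\infty]$ such that
\[
\big\|\sqrt Lf\big\|^2\le K\re((I+L)f,f)\qquad(f\in\dom(L)).
\]
Note that $\K(L/\lambda)\le\K(L)$ for $\lambda\ge1$. The next lemma reduces the operator statements in both theorems to the assertion $\K(L)=\infty$.

\begin{lemma}\label{lem:incl}
Let $\fa$ be a form in an $L^2$ space. Suppose that its domain $V$ is invariant under complex conjugation and that $\fa(f,g)=\fa(\bar g,\bar f)$. If $\K(L)=\infty$, then neither of $V$ and $\dom(\sqrt L)$ contains the other.
\end{lemma}

\begin{proof}
If $V\subset\dom(\sqrt L)$, then $\K(L)<\infty$ by the closed graph theorem. Suppose that $\dom(\sqrt L)\subset V$. Since $L^*f=\overline{L\bar f}$, also $\dom(\sqrt{L^*})\subset V$, and the closed graph theorem gives $\|g\|_V\lesssim\|\sqrt{I+L^*}g\|$. For $f\in\dom(L)$ and $g\in\dom(\sqrt{L^*})$, it follows that
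\[
\big|\big(\sqrt{I+L}f,\sqrt{I+L^*}g\big)\big|=|(f,g)+\fa(f,g)|\lesssim\|f\|_V\big\|\sqrt{I+L^*}g\big\|.
\]
As $\sqrt{I+L^*}$ is onto, $\|\sqrt{I+L}f\|\lesssim\|f\|_V$, and again $\K(L)<\infty$.
\end{proof}

\begin{definition}
Let $M$ be the operator of a form in a finite-dimensional Hilbert space $X$, and let $\eta>0$. The operator $L$ of a form $\fa$ with domain $V$ is said to \emph{$\eta$-contain} $M$ if there are $\lambda\ge1$ and a linear map $J:X\to V$ such that, for all $u\in X$ and $v\in V$,
\begin{equation}\label{eq:contain}
\begin{aligned}
\big|\,\|Ju\|-\|u\|\,\big|&\le\eta\|u\|,\\
\big|\lambda^{-1}\fa(Ju,v)-(JMu,v)\big|&\le\eta\|u\|\big[\|v\|^2+\lambda^{-1}\re\fa(v,v)\big]^{\frac12}.
\end{aligned}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:stab}
If $\K(M)>K$, then there is $\eta>0$ such that $\K(L)>K$ for every $L$ that $\eta$-contains $M$.
\end{lemma}

\begin{proof}
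Otherwise there are operators $L_k$ with $\K(L_k)\le K$ that $\eta_k$-contain $M$, where $\eta_k\to0$. Dividing $L_k$ by $\lambda_k$, we may assume that $\lambda_k=1$. Fix $t>0$ and $u\in X$, and put $v:=(t+L_k)^{-1}J_k(t+M)u-J_ku$. Then
\[
t\|v\|^2+\fa_k(v,v)=(J_kMu,v)-\fa_k(J_ku,v).
\]
Taking real parts and using \eqref{eq:contain}, we get $\min\{1,t\}\|v\|\le\eta_k\|u\|$. Hence
\[
\big\|(t+L_k)^{-1}J_k-J_k(t+M)^{-1}\big\|\to0\quad\text{for every }t>0.
\]
The operator $(t+L_k)^{-1}L_k(I+L_k)^{-1}=[I-t(t+L_k)^{-1}](I+L_k)^{-1}$ has norm at most $2\min\{1,1/t\}$. Therefore \eqref{eq:bal} and dominated convergence give
\[
\big\|\sqrt{L_k}(I+L_k)^{-1}J_k-J_k\sqrt M(I+M)^{-1}\big\|\to0.
\]
Let $f_k:=(I+L_k)^{-1}J_k(I+M)u$. Then $\|f_k-J_ku\|\to0$ and $\|\sqrt{L_k}f_k\|\to\|\sqrt Mu\|$. By polarization, $J_k^*J_k\to I$, so
\[
((I+L_k)f_k,f_k)=(J_k(I+M)u,f_k)\to((I+M)u,u).
\]
Thus $\K(M)\le K$, a contradiction.
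\end{proof}

\subsection{Networks with Large Square Root Constants}\label{sec:net}

The following lemma adapts the counterexample of McIntosh \cite{m72} to real matrices and to a prescribed $z$.

\begin{lemma}\label{lem:mc}
For every $K>0$ there are real positive semidefinite matrices $M_1$ and $M_2$ with $\K(zM_1+M_2)>K$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $M=zM_1+M_2$ by $tM$ and letting $t\to\infty$, we obtain $|\sqrt Mu|^2\le K\re(Mu,u)$ for all such $M$. Since $z\notin\R$, the sector $\{sz+t:s,t>0\}$ is open. Let the closed disc with center $c:=z+1$ and radius $r>0$ lie in it.

Let $T$ be a real symmetric $N\times N$ matrix with $\|T\|\le1$, let $\Delta:=\operatorname{diag}(\delta_1,\dots,\delta_N)$ have positive entries, and put
\[
M(\zeta):=\Delta(cI+\zeta T)\Delta\qquad(|\zeta|\le r).
\]
Diagonalizing $T$ shows that $M(\zeta)=zM_1+M_2$ with real positive definite $M_1$ and $M_2$. So $\sqrt{M(\zeta)}$ is holomorphic in $\zeta$, and $\|\sqrt{M(\zeta)}\Delta^{-1}\|^2\le K(|c|+r)$. The derivative $Y$ of $\sqrt{M(\zeta)}$ at $0$ solves $\sqrt c\,(\Delta Y+Y\Delta)=\Delta T\Delta$, whence
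\[
\sqrt c\,(Y\Delta^{-1})_{jk}=\frac{\delta_j}{\delta_j+\delta_k}\,T_{jk}.
\]
By Cauchy's estimate, the norm of this matrix is bounded independently of $N$, $T$, and $\Delta$.

Take for $T$ the Toeplitz matrix with symbol $\operatorname{sgn}\cos\theta$. Then $\|T\|\le1$, $T_{jj}=0$, and $T_{jk}=\frac{2\sin(\pi(j-k)/2)}{\pi(j-k)}$ for $j\ne k$. Take $\delta_j:=R^j$ and let $R\to\infty$. It follows that the lower triangular part of $T$ is bounded uniformly in $N$. But for the unit vector $u_k:=i^k/\sqrt N$,
\[
\Big|\sum_{j>k}T_{jk}u_k\overline{u_j}\Big|=\frac2\pi\sum_{0<l<N,\ l\text{ odd}}\Big(\frac1l-\frac1N\Big)\to\infty\quad\text{as }N\to\infty.
\]
This contradiction proves the lemma.
\end{proof}

\begin{definition}
A \emph{network} has vertices $1,\dots,N$ with masses $\mu_k>0$. Each pair of vertices $k<l$ is joined by two edges $E$, one with $a_E:=z$ and one with $a_E:=1$. For both, we write $E_-:=k$ and $E_+:=l$. Every edge has a conductance $c_E>0$. The \emph{operator} $M$ of the network is defined on $\ell^2(\mu)$ by
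\begin{equation}\label{eq:net}
(Mu,v)=\sum_Ea_Ec_E\,[u(E_+)-u(E_-)]\,\overline{[v(E_+)-v(E_-)]}.
\end{equation}
\end{definition}

Multiplying all masses and conductances by one positive number changes neither $M$ nor $\K(M)$.

\begin{proposition}\label{prop:net}
For every $K>0$ there is a network with $\K(M)>K$.
\end{proposition}

\begin{proof}
Let $M^0:=zM_1+M_2$, acting on $\C^m$, be given by Lemma \ref{lem:mc}. By the spectral theorem, $M^0=\sum_ia_is_iP_i$. This is a finite sum in which $a_i\in\{1,z\}$, $s_i\ge0$, and each $P_i$ is a real orthogonal projection.

Give $\R^m$ the standard Gaussian measure $\mu$. The formula $Gu(x):=\sum_ju_jx_j$ defines an isometry $G:\C^m\to L^2(\mu)$. Let $\mathcal F_i$ be the $\sigma$-algebra generated by $x\mapsto(I-P_i)x$, and let $\mathbb E_i$ be its conditional expectation. Since $P_ix$ is centered and independent of $(I-P_i)x$,
\begin{equation}\label{eq:gauss}
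(I-\mathbb E_i)G=GP_i .
\end{equation}

Choose finite $\sigma$-algebras $\mathcal F_i^\nu$ that increase with $\nu\in\mathbb N$ and generate $\mathcal F_i$. Choose also increasing finite $\sigma$-algebras $\mathcal F^\nu\supset\bigcup_i\mathcal F_i^\nu$ that generate the Borel sets. Denote their conditional expectations by $\mathbb E_i^\nu$ and $\mathbb E^\nu$, and put
\[
M^\nu:=\sum_ia_is_i(I-\mathbb E_i^\nu)\ \text{ on }L^2(\mathcal F^\nu,\mu),\qquad J_\nu:=\mathbb E^\nu G.
\]
By martingale convergence and \eqref{eq:gauss}, we have in $L^2(\mu)$
\[
J_\nu u\to Gu,\qquad M^\nu J_\nu u=\sum_ia_is_i(\mathbb E^\nu-\mathbb E_i^\nu)Gu\to GM^0u.
\]
So, for any $\eta>0$, the operator $M^\nu$ $\eta$-contains $M^0$ when $\nu$ is large. By Lemma \ref{lem:stab}, $\K(M^\nu)>K$ for some $\nu$.

Take as vertices the atoms of $\mathcal F^\nu$ of positive measure, with their measures as masses. Then
\[
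((I-\mathbb E_i^\nu)u,v)=\sum_A\ \sum_{k<l\text{ in }A}\frac{\mu_k\mu_l}{\mu(A)}\,[u(l)-u(k)]\,\overline{[v(l)-v(k)]},
\]
where $A$ runs over the atoms of $\mathcal F_i^\nu$ of positive measure. Hence $M^\nu$ has the shape \eqref{eq:net} with $c_E\ge0$. Add a small positive number to every $c_E$. By Lemma \ref{lem:stab}, with $J$ the identity, the constant $\K$ stays above $K$.
\end{proof}

\subsection{Rooms, Passages, and Proof of Theorem \ref{thm:domain}}\label{sec:rooms}

Let $m\ge2$. Here $\Sigma$ is either $\R^m$ or a smooth hypersurface in $\R^{m+1}$ on which the projection to the first $m$ coordinates is a local diffeomorphism. In the second case, lengths, volumes, and gradients are computed in these $m$ coordinates, so that $\Sigma$ is flat.

A \emph{layout} of a network in $\Sigma$ consists of the following objects.
\begin{itemize}
\item Open sets $R_k$, called \emph{rooms}, which are isometric to convex subsets of $\R^m$, have pairwise disjoint compact closures in $\Sigma$, and satisfy $|R_k|=\mu_k$.
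\item Pairwise disjoint closed straight segments $I_E$. The segment $I_E$ goes from $\partial R_{E_-}$ to $\partial R_{E_+}$ and has no other point in the closure of a room. When prolonged at either end, it immediately enters the corresponding room.
\end{itemize}
After rescaling the masses and conductances, it is enough that the volumes $|R_k|$ be proportional to the masses.

\begin{lemma}\label{lem:rooms}
Suppose that a network with operator $M$ has a layout in $\Sigma$, and let $\eta>0$. Then there exist $\delta>0$, a connected relatively compact open set $S\subset\Sigma$ with $|\partial S|=0$, disjoint cylinders $T_E\subset S$, and a linear map $J$ from $\ell^2(\mu)$ to the compactly supported Lipschitz functions on $\Sigma$, such that the following hold for all $u\in\ell^2(\mu)$ and $v\in H^1(S)$.
\begin{itemize}
\item[\rm(i)] $\nabla Ju$ is parallel to $I_E$ on $T_E$ and vanishes almost everywhere on the rest of $S$.
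\item[\rm(ii)] $\big|\|Ju\|_{L^2(S)}-\|u\|\big|+\|Ju\|_{L^2(\Sigma\setminus S)}+\|JMu\|_{L^2(\Sigma\setminus S)}\le\eta\|u\|$.
\item[\rm(iii)] $\displaystyle\Big|\frac1\delta\sum_Ea_E\int_{T_E}(\nabla Ju,\nabla v)-\int_SJMu\;\bar v\Big|\le\eta\|u\|\Big[\int_S\Big(|v|^2+\frac1\delta|\nabla v|^2\Big)\Big]^{\frac12}$.
\end{itemize}
\end{lemma}

\begin{proof}
Implicit constants in this proof depend on the network and its layout. Parametrize $I_E$ by arc length $s\in[0,\ell_E]$, starting at $R_{E_-}$. Let $\rho>0$ be small, and let $\delta>0$ be small depending on $\rho$. Let $D_E$ be the $(m-1)$-dimensional ball, centered on the axis, of measure $\delta c_E(\ell_E-2\rho)$. Define
\[
T_E:=(\rho,\ell_E-\rho)\times D_E,\qquad\widetilde T_E:=(-2\rho,\ell_E+2\rho)\times D_E,\qquad S:=\bigcup_kR_k\cup\bigcup_E\widetilde T_E.
\]
For such $\rho$ and $\delta$, the $\widetilde T_E$ have disjoint closures, and $\overline{T_E}$ misses the closure of every room. Each of the two components of $\widetilde T_E\setminus T_E$ stays at a positive distance from all rooms but its own. Moreover, $(-2\rho,-\rho)\times D_E\subset R_{E_-}$, and similarly at the other end.

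Let $Ju$ equal $u(k)$ on $R_k$ and on the components of the sets $\widetilde T_E\setminus T_E$ that meet $R_k$. On $T_E$, interpolate affinely in $s$. This function extends to a locally Lipschitz, hence Lipschitz, function on the compact set $\overline S$. Extend it to a Lipschitz function on $\Sigma$, doing so for $u$ in a basis to keep $J$ linear. Then multiply by a cutoff that equals $1$ on $\overline S$ and is supported sufficiently close to $\overline S$. Now (i) holds. Since $|\partial S|=0$ and $|S\setminus\bigcup_kR_k|\lesssim\delta$, so does (ii).

To prove (iii), let $v_E(s)$ be the mean of $v$ over $\{s\}\times D_E$, and let $\widehat v(k)$ be the mean of $v$ over $R_k$. By the choice of $|D_E|$,
\begin{equation}\label{eq:tube}
\frac1\delta\int_{T_E}(\nabla Ju,\nabla v)=c_E\,[u(E_+)-u(E_-)]\,\overline{[v_E(\ell_E-\rho)-v_E(\rho)]}.
\end{equation}
Fix $r>2$ for which the Sobolev--Poincar\'e inequality from $H^1$ to $L^r$ holds on the rooms. Compare both $v_E(\rho)$ and $\widehat v(E_-)$ with the mean of $v$ over $(-2\rho,-\rho)\times D_E$. We use the Cauchy--Schwarz inequality along the cylinder for the first, and H\"older's inequality in the room for the second. This gives
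\begin{align*}
|v_E(\rho)-\widehat v(E_-)|&\lesssim\big[(\rho/\delta)^{\frac12}+(\rho\delta)^{-\frac1r}\big]\|\nabla v\|_{L^2(S)}\\
&=\big[\rho^{\frac12}+\rho^{-\frac1r}\delta^{\frac12-\frac1r}\big]\,\delta^{-\frac12}\|\nabla v\|_{L^2(S)}.
\end{align*}
The same bound holds at the other end. The last bracket is as small as we wish if first $\rho$ and then $\delta$ are chosen small. Multiply \eqref{eq:tube} by $a_E$ and sum over $E$. Up to an error allowed in (iii), the result is
\[
(Mu,\widehat v)=\sum_k\int_{R_k}JMu\;\bar v .
\]
This differs from $\int_SJMu\,\bar v$ by $O(\delta^{1/2})\|u\|\|v\|_{L^2(S)}$, and (iii) follows.
\end{proof}

If $\Sigma=\R^m$, dilate everything by a factor $r$ and renormalize $J$ in $L^2$. Then (i)--(iii) remain true with $\delta$ replaced by $\lambda:=\delta r^{-2}$. Thus we can put $\overline S$ and the supports of all $Ju$ inside any given open ball, and at the same time arrange that $\lambda\ge1$.

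\begin{proof}[Proof of Theorem \ref{thm:domain}]
We first give every network a layout in $\R^n$. For $k\in\{1,\dots,N\}$, consider the rod
\[
\Gamma_k(t):=\big(2^kt+4^k,\ 2^kt-4^k,\ t,\ 0,\dots,0\big),\qquad|t|\le2^{N+2}.
\]
For $k\ne l$, the second coordinates of $\Gamma_k(t)$ and $\Gamma_l(t)$ agree only at $t=2^k+2^l$, and the first coordinates agree only at $t=-(2^k+2^l)$. Hence the rods are disjoint. At these two heights, the rods $k$ and $l$ are joined by a segment parallel to $\mathbf e_1$ and by a segment parallel to $\mathbf e_2$, respectively. The sum $2^k+2^l$ determines $\{k,l\}$, so these segments are disjoint and none of them meets a third rod.

Assign the segment parallel to $\mathbf e_1$ to the edge with $a_E=z$, and the other to the edge with $a_E=1$. Let $R_k$ be the open neighborhood of $\Gamma_k$ of a small radius, chosen so that the volumes are proportional to the masses. Let $I_E$ be the part of the assigned segment outside the rooms. This is a layout. For $A:=\operatorname{diag}(z,1,\dots,1)$, Lemma \ref{lem:rooms}(i) gives
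\begin{equation}\label{eq:const}
\int_S(A\nabla Ju,\nabla v)=\sum_Ea_E\int_{T_E}(\nabla Ju,\nabla v).
\end{equation}

For each $j\in\mathbb N$, take a network with $\K(M_j)>j$, and let $\eta_j$ be the number that Lemma \ref{lem:stab} provides for $M_j$ and $K=j$. Given disjoint balls $B_j$, apply Lemma \ref{lem:rooms} with $\eta:=c\eta_j$, where $c>0$ is small depending only on $z$, and shrink the result into $B_j$. We obtain $S_j$, $J_j$, and $\lambda_j\ge1$.

For (i), let $\Omega_0:=(-1,1)^{n-1}\times(-1,0)$. Take the balls $B_j$ in $(-1,1)^{n-1}\times(0,1)$ with disjoint projections to $\R^{n-1}$. Join $S_j$ to $\Omega_0$ by a thin open cylinder $C_j\subset(-1,1)^n$, parallel to $\mathbf e_n$, whose projection lies in that of $B_j$. Then
\[
\Omega:=\Omega_0\cup\bigcup_j(S_j\cup C_j)
\]
is bounded, open, and connected. The integrals in \eqref{eq:contain} that involve $J_j$ are taken over $S_j\cup C_j$. Their parts over $S_j$ are controlled by Lemma \ref{lem:rooms} and \eqref{eq:const}. The functions $J_ju$ are Lipschitz and were fixed before $C_j$. By the Cauchy--Schwarz inequality, the parts over $C_j\setminus S_j$ therefore add at most $C(j)|C_j|^{1/2}$ to the constant in \eqref{eq:contain}. If each $C_j$ is thin enough, then $L$ $\eta_j$-contains $M_j$ for every $j$. Hence $\K(L)=\infty$, and Lemma \ref{lem:incl} yields (i).

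For (ii), let $B_j$ have center $j\mathbf e_1$ and radius $\frac14$. Let $a:=a_E$ on each cylinder $T_E$ of each $S_j$, and $a:=1$ elsewhere. Choose $0\le\varphi_j\in C_{\rm c}^\infty(B_j)$ that vanishes on $\overline{S_j}$ and is positive at all other points of the supports of the functions $J_ju$. For $t_j>0$, put
\[
\phi:=\sum_jt_j\varphi_j,\qquad\mathbf g:=e^{-\frac{4\phi}{n-2}}dx^2.
\]
This metric is smooth. It is complete, because it is Euclidean outside a family of separated balls. The form of $L$ is $\int ae^{-2\phi}(\nabla f,\nabla g)\,dx$, and the volume density is at most $1$, with equality on each $S_j$. The contribution of $\R^n\setminus S_j$ to \eqref{eq:contain} is thus controlled by Lemma \ref{lem:rooms}(ii) and by
\[
\big\|e^{-t_j\varphi_j}\nabla J_ju\big\|_{L^2(\R^n\setminus S_j)},
\]
which tends to $0$ as $t_j\to\infty$. For large $t_j$, we conclude as in (i).
\end{proof}

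\subsection{Construction of the Weight and Proof of Theorem \ref{thm:weight}}\label{sec:weights}

We use the BMO seminorm $\|f\|_*:=\sup_Q\fint_Q\fint_Q|f(x)-f(y)|\,dy\,dx$. Since $\log|x|$ belongs to BMO, the function $\max\{0,\min\{1,1-\tau\log|x|\}\}$ has seminorm $O(\tau)$. By dilation, in every dimension there are continuous compactly supported functions with values in $[0,1]$ and arbitrarily small seminorm, of either of the following kinds:
\begin{itemize}
\item equal to $1$ on a prescribed bounded set;
\item supported in a prescribed neighborhood of $0$ and equal to $1$ near $0$.
\end{itemize}
We call these \emph{slow cutoffs}.

\begin{lemma}\label{lem:compress}
For $f\in C_{\rm c}(\R^n)$ and $h>0$, let $f^h(x):=f(x',x_n/h)$. Then
\[
\limsup_{h\to0}\|f^h\|_*\le\sup_{x'\in\R^{n-1}}\|f(x',\cdot)\|_* .
\]
\end{lemma}

\begin{proof}
If $\ell(Q)\ge\sqrt h$, then $\fint_Q|f^h|=O(\sqrt h)$, because $f^h$ is supported in a slab of thickness $O(h)$. If $\ell(Q)<\sqrt h$, freeze $x'$ at the center of $Q$. By uniform continuity this causes an error $o(1)$, uniformly in $Q$. The mean oscillation of the frozen function is at most the right-hand side.
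\end{proof}

Let $\phi,\psi,\gamma\in C_{\rm c}(\R^n)$ be real, and let $0<\kappa\le\inf e^\psi$. Our building blocks are the matrix functions
\begin{equation}\label{eq:Z}
Z(x):=e^{-\phi(x)}\Big[\operatorname{diag}\big(1,\dots,1,e^{\psi(x)}\big)+\kappa\gamma(x)\,\mathbf e_2\mathbf e_n^T\Big].
\end{equation}
Direct multiplication gives
\[
e^{\phi(x)-\phi(y)}Z(x)Z(y)^{-1}=\operatorname{diag}\big(1,\dots,1,e^{\psi(x)-\psi(y)}\big)+\kappa e^{-\psi(y)}[\gamma(x)-\gamma(y)]\,\mathbf e_2\mathbf e_n^T.
\]
Consequently,
\begin{equation}\label{eq:ZZ}
\big\|Z(x)Z(y)^{-1}\big\|\le\exp\Big(\sum_{f\in\{\phi,\psi,\gamma\}}|f(x)-f(y)|\Big).
\end{equation}
If $W:=(Z^TZ)^{1/2}$, then $Z=OW$ with $O$ orthogonal. Therefore $(W\xi,W\xi')=(Z\xi,Z\xi')$ and $\|W(x)W^{-1}(y)\|=\|Z(x)Z(y)^{-1}\|$.

\begin{proof}[Proof of Theorem \ref{thm:weight}]
In Steps 1--3 we fix a network with operator $M$ and two numbers $\eta,\tau\in(0,1)$.

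\emph{Step 1: a layout in a hypersurface.} Label the edges by distinct integers $\nu_E\in\{1,\dots,N'\}$. For each vertex $k$, define a floor $F_k$ and a room $R_k$ by
\begin{align*}
F_k&:=(-1,N'+2)\times(k-\tfrac14,k+\tfrac14)\times(-2,2)^{n-3}\times\{0\},\\
R_k&:=(0,N'+1)\times(k-r_k,k+r_k)\times(-1,1)^{n-3}\times\{0\},
\end{align*}
where the numbers $r_k<\frac14$ are proportional to the masses. For each edge $E$, choose a smooth $g_E:\R\to[0,1]$ that vanishes outside $(E_-+\frac13,E_+-\frac13)$ and equals $1$ on the possibly empty interval $[E_-+\frac23,E_+-\frac23]$. The \emph{bridge} of $E$ is the graph $x_n=g_E(x_2)$ over
\[
(\nu_E-\tfrac14,\nu_E+\tfrac14)\times(E_-,E_+)\times(-2,2)^{n-3}.
\]
It merges with the floors of $E_-$ and $E_+$ and passes at height $1$ over the floors between them. Let $\Sigma$ be the union of all floors and bridges. Let $I_E$ be the part of the bridge over $\{\nu_E\}\times[E_-+r_{E_-},E_+-r_{E_+}]\times\{0\}$. This is a layout in $\Sigma$.

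A vertical line meets $\Sigma$ at most twice, and if twice, then at heights $0$ and $1$. Hence $(p,s)\mapsto p+s\mathbf e_n$ is a volume preserving diffeomorphism of $\Sigma\times(-\frac12,\frac12)$ onto a bounded open set $U\subset\{-1<x_n<2\}$. Every $g_E'$ vanishes over every floor, and the bridges are separated in $x_1$. So there is $b\in C_{\rm c}(\R^{n-1})$ such that, at each $p\in\Sigma$, the slope of $\Sigma$ in the direction $x_2$ is $b(p')$. The slopes in the other directions are zero.

\emph{Step 2: the parameters.} Take $\delta$, $S$, $T_E$, and $J$ from Lemma \ref{lem:rooms}. Choose $\varphi\in C_{\rm c}(\Sigma)$ with values in $[0,1]$ that vanishes on $\overline S$ and is positive at all other points of the supports of the functions $Ju$. Then make the following choices, in this order.
\begin{itemize}
\item[(a)] Take $t>0$ so large that $\delta^{-1/2}\|e^{-t\varphi}\nabla Ju\|_{L^2(\Sigma\setminus S)}\le\eta\|u\|$ for all $u$.
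\item[(b)] Take a slow cutoff $\chi$ supported in $(-\frac12,\frac12)$, equal to $1$ near $0$, with $2t\|\chi\|_*<\tau$. Put $\phi_0(p+s\mathbf e_n):=t\varphi(p)\chi(s)$ on $U$ and $\phi_0:=0$ elsewhere. Fix a real $\zeta\in C_{\rm c}^\infty(\R)$ supported in $\{\chi=1\}$ with $\|\zeta\|_{L^2}=1$.
\item[(c)] Take $\sigma\in(0,1)$ with $\delta^{-1/2}\sigma\|\zeta'\|_{L^2}\le\eta$.
\item[(d)] Put $\gamma_0(x):=\sigma^{-1}b(x')\widetilde\chi(x_n)$, where $\widetilde\chi$ is a slow cutoff equal to $1$ on $[-1,2]$ with $\sigma^{-1}\|b\|_\infty\|\widetilde\chi\|_*<\tau$.
\item[(e)] By Lemma \ref{lem:compress}, take $h\in(0,1)$ so small that $\phi:=\phi_0^h$ and $\gamma:=\gamma_0^h$ have seminorms less than $\tau$, and that $h\|b\|_\infty(1+\|M\|)\le\eta$. Put $\kappa:=h\sigma$ and $U^h:=\{(x',hx_n):x\in U\}$.
\item[(f)] Let $\psi$ be $\log\kappa$ times a slow cutoff on $\R^n$ that equals $1$ on $U^h$, chosen so that $\|\psi\|_*<\tau$.
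\end{itemize}
Define $Z$ by \eqref{eq:Z}. Since $\phi\ge0$, $\kappa\le e^\psi\le1$, and $|\kappa\gamma|\le h\|b\|_\infty$, we have
\begin{equation}\label{eq:normZ}
e^{-\phi}\le\|Z\|\le e^{-\phi}(1+h\|b\|_\infty)\le2.
\end{equation}

\emph{Step 3: the block contains the network.} We identify a function $v$ on $U^h$ with the function
\[
(p,s)\mapsto h^{\frac12}v\big(p',h(p_n+s)\big)\quad\text{on }\Sigma\times(-\tfrac12,\tfrac12).
\]
This preserves $L^2$ norms. On $U^h$ we have $\kappa\gamma=hb$ and $e^\psi=h\sigma$. By the chain rule, $Z\nabla v$ is then identified with
\[
e^{-t\varphi(p)\chi(s)}\big(\nabla_pv,\ \sigma\partial_sv\big).
\]
In these coordinates, put $a:=a_E$ for $p\in T_E$ and $a:=1$ otherwise, and let
\[
\mathcal Ju(p,s):=Ju(p)\zeta(s).
\]
This is a Lipschitz function with compact support in $U^h$.

Consider any form $\fa$ as in \eqref{eq:form1}, with coefficient in $\{1,z\}$, whose coefficient and weight agree on $U^h$ with $a$ and $(Z^TZ)^{1/2}$. For $v\in V$, put $\mathcal N(v)^2:=\|v\|_{L^2(w)}^2+\delta^{-1}\|W\nabla v\|_{L^2}^2$. Then $v\in H^1(U^h)$, and
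\begin{align*}
\frac1\delta\fa(\mathcal Ju,v)={}&\int\zeta(s)\,\frac1\delta\sum_Ea_E\int_{T_E}(\nabla Ju,\nabla_pv)\,dp\,ds\\
&+\frac1\delta\int\zeta(s)\int_{\Sigma\setminus S}e^{-2t\varphi}(\nabla Ju,\nabla_pv)\,dp\,ds\\
&+\frac{\sigma^2}\delta\int\zeta'(s)\int_\Sigma a\,e^{-2t\varphi}Ju\;\overline{\partial_sv}\,dp\,ds .
\end{align*}
In the rest of this step, the constants in $O(\cdot)$ depend only on $z$. By (a), (c), and the Cauchy--Schwarz inequality, the second and third terms are $O(\eta)\|u\|\mathcal N(v)$.

By \eqref{eq:normZ}, for either choice of $w$ we have $w\le4$ on $U^h$, and $1\le w\le1+3h\|b\|_\infty$ where $p\in S$. Apply Lemma \ref{lem:rooms}(iii) to $v(\cdot,s)$ for almost every $s$ and integrate against $\zeta$. The first term becomes
\[
\int\zeta(s)\int_SJMu\;\bar v\,dp\,ds+O(\eta)\|u\|\mathcal N(v).
\]
By (e) and Lemma \ref{lem:rooms}(ii), this integral differs from $(\mathcal JMu,v)_{L^2(w)}$ by $O(\eta)\|u\|\|v\|_{L^2(w)}$. For the same reasons, $\|\mathcal Ju\|_{L^2(w)}=(1+O(\eta))\|u\|$. Finally, $\re\fa(v,v)\ge\min\{1,\re z\}\|W\nabla v\|_{L^2}^2$. So \eqref{eq:contain} holds for $\mathcal J$, with $\delta$ in place of $\lambda$ and $O(\eta)$ in place of $\eta$.

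Translating the block and shrinking it by a factor $r$ preserves all BMO seminorms and replaces $\delta$ by $\lambda=\delta r^{-2}$. Thus we may assume that $\lambda\ge1$, and that $U^h$ and the supports of $\phi$, $\psi$, $\gamma$ lie in any prescribed open ball.

\emph{Step 4: gluing the blocks.} Take networks with $\K(M_j)>j$ and the corresponding numbers $\eta_j$ from Lemma \ref{lem:stab}. Let $B_j$ be disjoint balls in the unit ball that accumulate only at $0$, and let $\theta\in(0,1)$. Place in $B_j$ a block $(Z_j,a_j)$ for $M_j$, with $\eta$ a small multiple of $\eta_j$ and with $\tau:=\theta4^{-3j}$. Here $a_j$ is extended by $1$. Define $W:=(Z_j^TZ_j)^{1/2}$ and $a:=a_j$ on $B_j$. Outside the balls, let $W:=I$ and $a:=1$. Then $\|W\|\le2$, and $W$ is continuous away from $0$.

List the functions $\phi,\psi,\gamma$ of all blocks in order as $f_1,f_2,\dots$, so that $\|f_i\|_*\le\theta4^{-i}$. We claim that
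\[
\big\|W(x)W^{-1}(y)\big\|\le\exp\Big(\sum_i|f_i(x)-f_i(y)|\Big).
\]
This follows at once from \eqref{eq:ZZ} unless $x$ and $y$ lie in two different balls. In that case, bound the left-hand side by $\|W(x)\|\|W^{-1}(y)\|$, and apply \eqref{eq:ZZ} to each factor with the other point outside all the balls. By the claim and convexity, for every $r>0$,
\begin{equation}\label{eq:jensen}
\fint_Q\fint_Q\big\|W(x)W^{-1}(y)\big\|^r\,dy\,dx\le\sum_{i\ge1}2^{-i}\fint_Q\fint_Qe^{r2^i|f_i(x)-f_i(y)|}\,dy\,dx.
\end{equation}
The John--Nirenberg inequality gives $c_n,C_n>0$ such that $\fint_Q\fint_Qe^{|f(x)-f(y)|}\le1+C_n\|f\|_*$ whenever $\|f\|_*\le c_n$. For $r=2$ and small $\theta$, it follows that $[W]_{\mathscr A_{2,2}}\le1+C_n\theta\le1+\varepsilon$. For general $r$, the inequality applies to all but finitely many terms of \eqref{eq:jensen}, and the remaining $f_i$ are bounded. So the left-hand side of \eqref{eq:jensen} is bounded uniformly in $Q$ for every $r$, and H\"older's inequality gives (i).

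By Step 3, for either choice of $w$, the operator $L$ $\eta_j$-contains $M_j$ for every $j$. Hence $\K(L)=\infty$, and Lemma \ref{lem:incl} gives (ii). The proof of Theorem \ref{thm:weight} is finished.
\end{proof}

\begin{remark}
The assumption $n\ge3$ lets passages cross without meeting. The construction also uses that the passages are insulated and that the coefficients are not real. We do not decide the case $n=2$, the case of real nonsymmetric coefficients, or the Dirichlet problem on arbitrary open sets.
\end{remark}

\section{Proof of Theorem \ref{thm:system}}\label{sec:pos}

Subsection \ref{sec:prelim} collects the weighted inequalities that we need. Subsection \ref{sec:pp} isolates the principal part of the square function of $L$, and Subsection \ref{sec:tb} estimates this part.

In this section, constants depend only on $n$, $d$, $\Lambda$, and $[W]_{\mathscr A_{2,2}}$. We omit the arrows on vectors. For a function $F$ whose values are matrices with $d$ rows, let $\|F\|_W:=\|WF\|_{L^2}$.

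\subsection{Reducing Operators and Basic Estimates}\label{sec:prelim}

The reducing operator $A_Q:=(\fint_QW^2)^{1/2}$ satisfies $|A_Q\xi|^2=\fint_Q|W\xi|^2$. In particular, $\fint_Q\|WA_Q^{-1}\|^2\le d$ and $\fint_Q\|A_QW^{-1}\|^2\le[W]_{\mathscr A_{2,2}}$. For $\xi\ne0$, both $|W\xi|^2$ and $|W^{-1}\xi|^2$ are scalar $A_2$ weights with constant at most $[W]_{\mathscr A_{2,2}}$. They are therefore doubling and satisfy a reverse H\"older inequality, uniformly in $\xi$. Below, $\psi_t:=t^{-n}\psi(\cdot/t)$.

\begin{lemma}\label{lem:tools}
There is $s\in(1,2)$ such that, with $\beta:=\frac1s-\frac12$, the following hold for every cube $Q$.
\begin{itemize}
\item[\rm(i)] $\fint_Q|A_QF|\lesssim(\fint_Q|WF|^s)^{1/s}$. Hence, for measurable $G\subset Q$,
\[
\frac1{|Q|}\int_G|A_QF|\lesssim\Big(\frac{|G|}{|Q|}\Big)^\beta\Big(\fint_Q|WF|^2\Big)^{\frac12}.
\]
\item[\rm(ii)] For $F\in W^{1,1}_{\rm loc}$ and $\tau\in(0,1]$,
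\[
|A_Q(\partial_jF)_Q|\lesssim\tau^\beta\Big(\fint_Q|W\partial_jF|^2\Big)^{\frac12}+\frac1{\tau\ell(Q)}\Big(\fint_Q|WF|^2\Big)^{\frac12}.
\]
\item[\rm(iii)] For smooth $F$ and every cube $R\supset Q$,
\[
\|\mathbf 1_R(F-F_Q)\|_W\lesssim\frac{|R|}{|Q|}\,\ell(R)\sum_j\|\mathbf 1_R\partial_jF\|_W.
\]
\item[\rm(iv)] For fixed $\psi\in C_{\rm c}^\infty(\R^n)$, one has $\sup_{t>0}\|\psi_t*F\|_W\lesssim\|F\|_W$. If also $\int\psi=0$, then
\[
\int_0^\infty\|\psi_t*F\|_W^2\,\frac{dt}t\lesssim\|F\|_W^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The reverse H\"older inequality gives $\fint_Q\|A_QW^{-1}\|^{s'}\lesssim1$ for some $s'>2$, and (i) follows from H\"older's inequality.

For (ii), take a cutoff $\chi$, compactly supported in the interior of $Q$, such that $|Q\cap\{\chi\ne1\}|\lesssim\tau|Q|$ and $|\nabla\chi|\lesssim[\tau\ell(Q)]^{-1}$. Write $\int_Q\partial_jF=\int_Q(1-\chi)\partial_jF-\int_QF\partial_j\chi$ and apply (i) to both terms.

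Next, the kernel $r^{-n}\|W(x)W^{-1}(y)\|\mathbf 1_{\{|x-y|\le r\}}$ defines an operator on $L^2$ that is bounded uniformly in $r>0$. To see this, tile $\R^n$ by cubes $P$ of edge length $r$ and use the Cauchy--Schwarz inequality on each $P\times3P$. This proves the first assertion of (iv). By \cite[Lemma 7.16]{gt}, applied to the entries of $W(x)F$,
\[
|W(x)(F(x)-F_Q)|\lesssim\frac{|R|}{|Q|}\sum_j\int_R\frac{\|W(x)W^{-1}(y)\|}{|x-y|^{n-1}}\,|W(y)\partial_jF(y)|\,dy\qquad(x\in R).
\]
Splitting the kernel into the parts where $|x-y|\sim2^{-k}\ell(R)$ and summing over $k\ge0$ gives (iii).

Finally, if $\int\psi=0$, the finite sums $\sum_k\pm\psi_{2^kt}$ are Calder\'on--Zygmund convolution kernels with uniform constants. They act boundedly for the norm $\|\cdot\|_W$, with a bound depending only on those constants, $n$, $d$, and $[W]_{\mathscr A_{2,2}}$ (see \cite{g03,nptv}). Averaging over the signs and integrating over $t\in[1,2]$ proves the rest of (iv).
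\end{proof}

\subsection{The Principal Part}\label{sec:pp}

Let $\fa$ be the form of $L$ and $\mathcal R_t:=(I+t^2L)^{-1}$. For $\C^{d\times n}$-valued $F$ with $\|F\|_W<\infty$, let $\Theta_tF$ be the unique $u\in V_W$ such that
\begin{equation}\label{eq:theta}
\int(Wu,Wg)+t^2\fa(u,g)=t\int(BWF,WDg)\qquad(g\in V_W).
\end{equation}
By the Lax--Milgram lemma,
\begin{equation}\label{eq:res}
\|\Theta_tF\|_W+t\|D\Theta_tF\|_W\lesssim\|F\|_W,\qquad\Theta_tDf=\frac{f-\mathcal R_tf}t=tL\mathcal R_tf\quad(f\in V_W).
\end{equation}

Let $\rho$ be a bounded real Lipschitz function with $|\nabla\rho|\le c/t$. Test \eqref{eq:theta} with $g=e^{2\rho}u$, and note that $|W(u\otimes\nabla\rho)|=|Wu||\nabla\rho|$. If $c$ is small, the terms containing $\nabla\rho$ can be absorbed, and $\|e^\rho\Theta_tF\|_W\lesssim\|e^\rho F\|_W$. Let $\mathcal D_t$ be the family of dyadic cubes with $t\le\ell(Q)<2t$. Split $F$ over the annuli around $Q\in\mathcal D_t$, and let $-\rho$ be a truncation of $\frac ct\operatorname{dist}(\cdot,Q)$. With a new $c>0$, we obtain
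\begin{equation}\label{eq:off}
\|\mathbf 1_Q\Theta_tF\|_W\lesssim\sum_{k\ge1}e^{-c2^k}\|\mathbf 1_{2^kQ}F\|_W.
\end{equation}

By truncation, $\Theta_t$ and \eqref{eq:off} extend to every $F$ for which $\|\mathbf 1_{B(0,r)}F\|_W$ grows at most polynomially in $r$. By doubling, this includes the constants. Define the linear maps $\gamma_t(x):\C^{d\times n}\to\C^d$ by $\gamma_t(x)\xi:=(\Theta_t\xi)(x)$, and let $E_tF:=\sum_{Q\in\mathcal D_t}F_Q\mathbf 1_Q$. From \eqref{eq:off} and doubling,
\begin{equation}\label{eq:gamma}
\|\gamma_tE_tF\|_W^2\lesssim\sum_{Q\in\mathcal D_t}|Q|\,|A_QF_Q|^2=\|E_tF\|_W^2.
\end{equation}

\begin{lemma}\label{lem:pp}
For every $f\in V_W$,
\[
\int_0^\infty\|\Theta_tDf-\gamma_tE_tDf\|_W^2\,\frac{dt}t\lesssim\|Df\|_W^2.
\]
\end{lemma}

\begin{proof}
Fix an even $\varphi\in C_{\rm c}^\infty(\R^n)$ with integral $1$, and let $P_tG:=\varphi_t*G$. The functions $\psi^j:=x_j\varphi$ have integral zero, and $\partial_r\varphi_r=-\sum_j\partial_j(\psi^j_r)$. Thus
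\begin{equation}\label{eq:calderon}
(I-P_t)G=\sum_j\int_0^t\partial_j(\psi_r^j*G)\,dr.
\end{equation}
With $F:=Df$, write
\[
\Theta_tF-\gamma_tE_tF=\Theta_t(I-P_t)F+(\Theta_t-\gamma_tE_t)P_tF-\gamma_tE_t(I-P_t)F=:{\rm I}_t+{\rm II}_t-{\rm III}_t.
\]
By \eqref{eq:res} and \eqref{eq:calderon},
\[
\|{\rm I}_t\|_W\lesssim\frac1t\|(I-P_t)f\|_W\le\sum_j\int_0^t\frac rt\,\|\psi_r^j*\partial_jf\|_W\,\frac{dr}r.
\]
On $Q\in\mathcal D_t$ we have ${\rm II}_t=\Theta_t(P_tF-(P_tF)_Q)$. Use \eqref{eq:off} and Lemma \ref{lem:tools}(iii), and sum the squares over $Q$. This gives
\[
\|{\rm II}_t\|_W\lesssim\sum_jt\|\partial_jP_tF\|_W=\sum_j\|(\partial_j\varphi)_t*F\|_W.
\]
Finally, \eqref{eq:gamma}, \eqref{eq:calderon}, and Lemma \ref{lem:tools}(ii) with $\tau:=(r/t)^{1/2}$ give
\[
\|{\rm III}_t\|_W\lesssim\sum_j\int_0^t\Big(\frac rt\Big)^{\frac\beta2}\Big[\|(\partial_j\psi^j)_r*F\|_W+\|\psi_r^j*F\|_W\Big]\frac{dr}r.
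\]
Hardy's inequality and Lemma \ref{lem:tools}(iv) bound all three terms in $L^2(dt/t)$ by $\|F\|_W$.
\end{proof}

\subsection{The Carleson Estimate and Proof of Theorem \ref{thm:system}}\label{sec:tb}

For a dyadic cube $Q$, let $\widehat Q:=Q\times(\ell(Q)/2,\ell(Q)]$ and
\[
\alpha_Q:=\iint_{\widehat Q}\big\|W(x)\gamma_t(x)A_Q^{-1}\big\|^2\,\frac{dx\,dt}t,
\]
where $A_Q^{-1}$ acts on $\C^{d\times n}$ by left multiplication.

\begin{lemma}\label{lem:carl}
For every dyadic cube $R$, one has $\sum_{Q\subset R}\alpha_Q\lesssim|R|$.
\end{lemma}

\begin{proof}
Consider the maximal dyadic cubes $Q\subset R$ on which the mean of $\|WA_R^{-1}\|^2+\|A_RW^{-1}\|^2$ exceeds a large constant. Their total measure is at most $|R|/2$. Let $\mathcal T$ be the family of dyadic subcubes of $R$ contained in none of them. By iteration, it suffices to prove that $\sum_{Q\in\mathcal T}\alpha_Q\lesssim|R|$. For $Q\in\mathcal T$,
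\begin{equation}\label{eq:comp}
\|A_QA_R^{-1}\|^2\le\fint_Q\|WA_R^{-1}\|^2\lesssim1,\qquad\|A_RA_Q^{-1}\|\le\fint_Q\|A_RW^{-1}\|\,\|WA_Q^{-1}\|\lesssim1.
\end{equation}
So we may replace $A_Q$ by $A_R$ in the definition of $\alpha_Q$.

It is enough to treat one of the $d$ components of $W(x)\gamma_t(x)A_R^{-1}\xi$. Write this component as $(\xi,g(x,t))$ with $g(x,t)\in\C^{d\times n}$. For a small $\sigma>0$ chosen below, finitely many cones $\mathcal C_\nu:=\{g:|g-|g|\nu|\le\sigma|g|\}$, with $|\nu|=1$, cover $\C^{d\times n}$. Fix $\nu$ and put
\[
\alpha_P^\nu:=\iint_{\widehat P}|g|^2\,\mathbf 1_{\{g\in\mathcal C_\nu\}}\,\frac{dx\,dt}t.
\]

We claim that there is $c_0>0$ with the following property. Every $Q\in\mathcal T$ has disjoint dyadic subcubes $Q_i$ with $\sum_i|Q_i|\le(1-c_0)|Q|$ such that
\begin{equation}\label{eq:claim}
\sum_{P\subset Q,\ P\not\subset Q_i\text{ for all }i}\alpha_P^\nu\lesssim|Q|.
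\end{equation}
This implies the lemma. Indeed, start with $Q=R$ and repeat with those $Q_i$ that belong to $\mathcal T$; the others contain no cube of $\mathcal T$. Summing a geometric series gives $\sum_{P\in\mathcal T}\alpha_P^\nu\lesssim|R|$.

To prove the claim, let $\ell:=\ell(Q)$, let $x_Q$ be the center of $Q$, and put $\xi:=A_R^{-1}\nu$. Define $f_0(x):=\chi(x)\,\xi(x-x_Q)$, where $\chi$ is a cutoff that equals $1$ on $Q$, is supported in $2Q$, and satisfies $|\nabla\chi|\lesssim1/\ell$. Then $Df_0=\xi$ on $Q$. By doubling and \eqref{eq:comp}, $\|Df_0\|_W^2\lesssim|Q|$. For $\epsilon\in(0,1)$, let $f:=\mathcal R_{\epsilon\ell}f_0$. By \eqref{eq:res},
\[
\|f-f_0\|_W\lesssim\epsilon\ell|Q|^{\frac12},\qquad\|D(f-f_0)\|_W\lesssim|Q|^{\frac12}.
\]
Put $b:=A_RDf$. Lemma \ref{lem:tools}(ii) and \eqref{eq:comp} give $|b_Q-\nu|\lesssim\tau^\beta+\epsilon/\tau$. Fix first $\tau$ and then $\epsilon$ so that $|b_Q-\nu|\le\frac12$.

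Since $\Theta_tDf=t\mathcal R_tLf$ and $Lf=(\epsilon\ell)^{-2}(f_0-f)$, we now have $\|\Theta_tDf\|_W\lesssim\frac t\ell|Q|^{1/2}$. Together with Lemma \ref{lem:pp}, this yields
\begin{equation}\label{eq:test}
\int_0^\ell\|\gamma_tE_tDf\|_W^2\,\frac{dt}t\lesssim|Q|.
\end{equation}

By Lemma \ref{lem:tools}(i) and \eqref{eq:comp}, $\int_G|b|\lesssim(|G|/|Q|)^\beta|Q|$ for all measurable $G\subset Q$. In particular, we can fix $\sigma$, independently of $R$, $Q$, and $\nu$, so that $\sigma\fint_Q|b|\le\frac18$. Let the $Q_i$ be the maximal dyadic cubes $P\subset Q$ with
\[
\re(b_P,\nu)<\tfrac14+\sigma|b_P|,
\]
and let $G:=Q\setminus\bigcup_iQ_i$. Then
\[
\tfrac12|Q|\le\re\int_Q(b,\nu)\le\tfrac14|Q|+\tfrac18|Q|+\int_G|b|,
\]
which forces $|G|\ge c_0|Q|$.

If $P\subset Q$ lies in no $Q_i$, $(x,t)\in\widehat P$, and $g=g(x,t)\in\mathcal C_\nu$, then
\[
\tfrac14|g|\le|g|\big[\re(b_P,\nu)-\sigma|b_P|\big]\le|(b_P,g)|\le|W(x)\gamma_t(x)E_tDf(x)|.
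\]
Now \eqref{eq:claim} follows from \eqref{eq:test}, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:system}]
Use Lemma \ref{lem:tools}(i), Lemma \ref{lem:carl}, and the dyadic Carleson embedding theorem in $L^{2/s}$. They give
\[
\int_0^\infty\|\gamma_tE_tF\|_W^2\,\frac{dt}t\le\sum_Q\alpha_Q|A_QF_Q|^2\lesssim\sum_Q\alpha_Q\Big(\fint_Q|WF|^s\Big)^{\frac2s}\lesssim\|F\|_W^2.
\]
The operator $L$ is injective: if $Lf=0$, then $f$ is constant, and an $A_2$ weight has infinite mass. An injective maximal accretive operator in a Hilbert space satisfies $\|g\|^2\sim\int_0^\infty\|t\sqrt L\,\mathcal R_tg\|^2\frac{dt}t$ with absolute constants (see \cite{m86} or \cite[Chapter 7]{haase}). Apply this to $g=\sqrt Lf$ with $f\in\dom(L)$. By \eqref{eq:res}, Lemma \ref{lem:pp}, and the preceding display,
\[
\big\|\sqrt Lf\big\|_W^2\sim\int_0^\infty\|\Theta_tDf\|_W^2\,\frac{dt}t\lesssim\|Df\|_W^2.
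\]
Since $\dom(L)$ is dense in $V_W$ and $\sqrt L$ is closed, $V_W\subset\dom(\sqrt L)$ and the bound holds on $V_W$. The same is true of $L^*$, whose coefficient is $B^*$.

The reverse bound follows by the duality argument of Lions \cite{l62}. For $f\in\dom(L)$,
\[
\|Df\|_W^2\lesssim|\fa(f,f)|=\big|\big(\sqrt Lf,\sqrt{L^*}f\big)_{H_W}\big|\lesssim\big\|\sqrt Lf\big\|_W\|Df\|_W.
\]
As $\dom(L)$ is a core for $\sqrt L$, we obtain $\dom(\sqrt L)\subset V_W$ and $\|Df\|_W\lesssim\|\sqrt Lf\|_W$ on $V_W$. Theorem \ref{thm:system} follows.
\end{proof}

\begin{remark}
Theorems \ref{thm:weight} and \ref{thm:system} differ because the Muckenhoupt constant does not change when the norms $|W(x)\xi|$ are replaced by $|W(x)C\xi|$ with a constant invertible matrix $C$. In Theorem \ref{thm:system}, as in \eqref{eq:YYZ}, this is only a change of basis in the target space, and the resolvent $\mathcal R_t$ still acts at the scale of cubes of edge length $t$. In Theorem \ref{thm:weight}, it changes the relative size of the partial derivatives. Taking $\kappa$ small in \eqref{eq:Z} makes the resolvent act along thin slabs, about which a condition on cubes says almost nothing. In particular, the weight of Theorem \ref{thm:weight} satisfies the conclusion of Theorem \ref{thm:system} when it is made to act on components.
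\end{remark}

\end{document}
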